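\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mcg}{\mathcal G}
\newcommand{\mcd}{\mathcal D}
\newcommand{\intx}{\mathring X}
\newcommand{\p}{\partial}
\newcommand{\dv}{\,d\mathrm{vol}_g}

\begin{document}
\title[Counting eigenvalues on asymptotically hyperbolic manifolds]{A Short Proof of the Eigenvalue Asymptotics for Schr\"odinger Operators on Asymptotically Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S\'a Barreto and Wang described how the negative eigenvalues of a Schr\"odinger operator on an asymptotically hyperbolic manifold accumulate at zero, when the potential decays like a power of the distance or lies at one of an infinite sequence of logarithmic thresholds. We derive all of these results from one integration by parts, the min-max principle and Weyl's law on the boundary. For powers that decay more slowly than the inverse square, the argument also gives the exact leading term of the logarithm of the counting function.
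\end{abstract}

\maketitle

\section{Introduction}

An attractive potential that vanishes at infinity may create finitely or infinitely many eigenvalues below the essential spectrum of the Laplacian of a complete manifold. One would like to read off from its decay which alternative occurs and, in the second case, how fast the eigenvalues accumulate.

In Euclidean space the dividing line is inverse square decay, with the constant in Hardy's inequality; see \cite[Chapter XIII]{RS4}. Kirsch and Simon \cite{KS} and Hassell and Marshall \cite{HM} counted the eigenvalues at this rate of decay. On asymptotically hyperbolic manifolds the dividing line was found by Akutagawa and Kumura \cite{AK}. The growth of the counting function was determined by S\'a Barreto and Wang \cite{SW}, who also treated the iterated logarithmic thresholds. Their proof, the only one we know of, compares the operator with separable models and counts the zeros of solutions of the resulting ordinary differential equations. The purpose of this paper is to give a short variational proof.

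Let $X$ be a compact $C^\infty$ manifold with boundary, of dimension $n+1\geq2$, and let $g$ be an asymptotically hyperbolic metric on its interior $\intx$. For a suitable boundary defining function $x$ one has $g=x^{-2}(dx^2+h(x))$ near $\p X$, where $h(x)$ is a family of metrics on $\p X$, smooth up to $x=0$; see \cite{Gr}. With $\rho=-\log x$ this becomes
\begin{equation}\label{metric}
g=d\rho^2+e^{2\rho}h(e^{-\rho})\quad\text{on }[\rho_0,\infty)\times\p X.
\end{equation}
The boundary need not be connected. Let $\Delta_g\geq0$ be the Laplacian, let $V\in L^\infty(X)$ be real valued and tend to zero at $\p X$, and set
\[
H=\Delta_g-\frac{n^2}{4}+V.
\]
For $E\geq0$ we write $N_E(H)$ for the number of eigenvalues of $H$ in $(-\infty,-E)$, with multiplicity.

\begin{theorem}\label{power}
Let $\delta<2$ and $c_1\geq c_2>0$, and assume that for all large $\rho$
\begin{equation}\label{hyp1}
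-c_1\rho^{-2+\delta}\leq V\leq-c_2\rho^{-2+\delta}.
\end{equation}
For $\delta<0$ the number $N_0(H)$ is finite. For $0<\delta<2$ it is infinite, and as $E\to0$
\begin{equation}\label{twosided}
(n+o(1))\Bigl(\frac{c_2}{E}\Bigr)^{\frac1{2-\delta}}\leq\log N_E(H)\leq n\Bigl(\frac{c_1}{E}\Bigr)^{\frac1{2-\delta}}+O(1).
\end{equation}
In particular, $\log\log N_E(H)=\frac1{2-\delta}\log E^{-1}+O(1)$.
\end{theorem}

Letting $c_1$ and $c_2$ tend to a common value identifies the $O(1)$ term in the last formula, which was left undetermined in \cite{SW}.

\begin{corollary}\label{sharp}
If $V=-(c+o(1))\rho^{-2+\delta}$ as $\rho\to\infty$, with $c>0$ and $0<\delta<2$, then
\[
\log N_E(H)\sim n\,(c/E)^{\frac1{2-\delta}}\quad\text{as }E\to0.
\]
\end{corollary}

We state the case $\delta=0$ together with its refinements. Put $\log_{(0)}\rho=\rho$ and $\log_{(j+1)}\rho=\log\log_{(j)}\rho$, and for $j\geq0$ and large $\rho$ define
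\[
p_j(\rho)=\prod_{i=0}^j\log_{(i)}\rho,\qquad \mcg_j(\rho)=p_j(\rho)^{-2}.
\]

\begin{theorem}\label{critical}
Let $N\geq0$ be an integer, let $c_1\geq c_2$ be real, and assume that for all large $\rho$
\begin{equation}\label{hyp2}
-c_1\mcg_N\leq V+\frac14\sum_{j=0}^{N-1}\mcg_j\leq-c_2\mcg_N,
\end{equation}
where the sum is empty if $N=0$. For $c_1<\frac14$ the number $N_0(H)$ is finite. For $c_2>\frac14$ it is infinite, and as $E\to0$
\begin{align}
\log\log N_E(H)&=\tfrac12\log E^{-1}+O(1)&&\text{if }N=0,\label{crit0}\\
\log_{(N+2)}N_E(H)&=\log_{(N+1)}E^{-1}+O(1)&&\text{if }N\geq1.\label{critN}
\end{align}
\end{theorem}

These two theorems contain Theorems 1.1, 1.2 and 1.4 and Corollary 1.3 of \cite{SW}, in the numbering of the arXiv version. Indeed, the theorems there prescribe a coefficient $c$ up to an error $O((\log\rho)^{-\varepsilon})$, so \eqref{hyp1} or \eqref{hyp2} holds with $c_1$ and $c_2$ as close to $c$ as we please. (The term $+c_N\mcg_N$ in Theorem 1.4 of that version is to be read as $-c_N\mcg_N$, in agreement with its case $N=1$ and with its proof.)

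\subsection{The Strategy of the Proofs}
Everything is decided by the sign of $V+W+E$, where $W=\frac14\sum_{j=0}^N\mcg_j$. If this function is positive beyond $\rho=R$, only the region $\{\rho\leq R\}$ contributes to $N_E(H)$, and it contributes at most a multiple of its volume, that is, $O(e^{nR})$. If the function is negative on a long enough shell starting at $\rho=R$, then one radial profile, multiplied by eigenfunctions of $\p X$, gives nearly $e^{nR}$ test functions. Both statements come from the identity in Section \ref{form} and are made precise in Section \ref{bounds}. In Section \ref{asymptotics} it only remains to choose $R$. We need no model operators, oscillation theory, asymptotics of solutions of differential equations, or information on the resolvent or on embedded eigenvalues.

The identity is an instance of Jacobi's classical ground state substitution. For $N=0$ our use of it follows Akutagawa and Kumura \cite{AK}, who prove finiteness by a Hardy inequality on the end and a Neumann cut, and infiniteness by radial test functions; see also the supersolution argument of Berchio, Ganguly and Grillo \cite{BGG}. The functions $p_N^{1/2}$ and $W$ come from the one-dimensional theory of Hartman \cite{Har} and Hille \cite{Hil}; see also \cite{GU}. From \cite{SW} we take the idea of getting the lower bound from one radial state per boundary mode, on an interval of fixed length in the variable $\log_{(N+1)}\rho$. What we add is the observation that both bounds can be read directly from the quadratic form of $H$, in the same way for all the potentials above.

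\section{The Quadratic Form of $H$}\label{form}

Let $\mcd$ be the space of real Lipschitz functions with compact support in $\intx$. It is a form core for $H$ acting on real functions. Set
\[
Q_E(u)=\int_{\intx}\Bigl(|\nabla u|^2+\bigl(V+E-\tfrac{n^2}4\bigr)u^2\Bigr)\dv .
\]
We use two standard results. The first is the min-max principle \cite[Section XIII.1]{RS4}, in the form
\begin{equation}\label{minmax}
N_E(H)=\sup\{\dim F:\ F\subset\mcd\text{ a subspace},\ Q_E<0\text{ on }F\setminus\{0\}\}.
\end{equation}
Here $N_E(H)$ should at first be read as the rank of the spectral projection of $H$ on $(-\infty,-E)$. Since $V\to0$, item 1 of Proposition \ref{main} will show that this rank is finite for every $E>0$. The negative spectrum is therefore discrete, and the two readings agree for all $E\geq0$.

The second is Weyl's law on the closed manifold $(\p X,h_0)$, $h_0=h(0)$; see \cite[Chapter I]{Ch}. If $0=\zeta_0\leq\zeta_1\leq\cdots$ are the eigenvalues of $\Delta_{h_0}$, then
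\begin{equation}\label{weyl}
C^{-1}\lambda^n\leq\#\{j:\zeta_j\leq\lambda^2\}\leq C\lambda^n,\qquad\lambda\geq1.
\end{equation}

Fix $N\geq0$ and write
\[
p=p_N,\qquad \mcg=p^{-2},\qquad W=\frac14\sum_{j=0}^N\mcg_j,\qquad \tau=\log_{(N+1)}\rho,\qquad \Phi=e^{-n\rho/2}p^{1/2}.
\]
The derivative of $\log_{(j+1)}\rho$ is $1/p_j$. Hence $\tau'=1/p$ and $p_j'/p_j=\sum_{i\leq j}1/p_i$. The function $a=p'/(2p)=\frac12\sum_{j\leq N}1/p_j$ thus tends to zero and satisfies
\begin{equation}\label{riccati}
a'+a^2=-\frac12\sum_{i\leq j\leq N}\frac1{p_ip_j}+\frac14\sum_{i,j\leq N}\frac1{p_ip_j}=-W.
\end{equation}
By \eqref{metric}, $d\mathrm{vol}_g=e^{n\rho}J(e^{-\rho},y)\,d\rho\,dy$, where $dy$ is the measure of $h_0$, $J$ is smooth and $J(0,y)=1$. We take $\rho_0\geq2$ to be an integer so large that for $\rho\geq\rho_0$
\begin{equation}\label{rho0}
\log_{(N)}\rho\geq1,\qquad a\leq\tfrac n2,\qquad \tfrac23\leq J\leq\tfrac43,\qquad \tfrac12h_0\leq h(e^{-\rho})\leq2h_0.
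\end{equation}

\begin{lemma}\label{identity}
There is a function $r=O(e^{-\rho})$ such that for all $E\geq0$, $R\geq\rho_0$ and $u\in\mcd$, the contribution of $\{\rho\geq R\}$ to $Q_E(u)$ equals
\begin{equation}\label{gs}
\int_{\rho\geq R}\Bigl(\Phi^2|\nabla w|^2+(V+W+E+r)u^2\Bigr)\dv+\Bigl(\frac n2-a(R)\Bigr)\int_{\rho=R}u^2\,d\sigma,
\end{equation}
where $w=u/\Phi$ and $d\sigma$ is the measure induced by $g$.
\end{lemma}

\begin{proof}
On functions of $\rho$ alone, $\Delta_g=-\p_\rho^2-(n+O(e^{-\rho}))\p_\rho$. Since $\Phi'/\Phi=a-\frac n2$, equation \eqref{riccati} gives
\[
\frac{\Delta_g\Phi}{\Phi}=-a'-\Bigl(a-\frac n2\Bigr)^2-n\Bigl(a-\frac n2\Bigr)+r=\frac{n^2}4+W+r,\qquad r=O(e^{-\rho}).
\]
Now integrate $|\nabla u|^2=\Phi^2|\nabla w|^2+\langle\nabla\Phi,\nabla(\Phi w^2)\rangle$ over $\{\rho\geq R\}$. By Green's formula the last term contributes
\[
\int_{\rho\geq R}\frac{\Delta_g\Phi}{\Phi}\,u^2\dv-\int_{\rho=R}\frac{\Phi'}{\Phi}\,u^2\,d\sigma,
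\]
and \eqref{gs} follows.
\end{proof}

\section{Upper and Lower Bounds for $N_E(H)$}\label{bounds}

\begin{prop}\label{main}
Fix $N\geq0$ and $\kappa>0$, and let $L=2\pi/\sqrt\kappa$. There are constants $C,R_0>0$ such that the following hold for all $E\geq0$ and $R\geq R_0$.
\begin{enumerate}[1.]
\item If $V+W+E\geq\kappa\mcg$ on $\{\rho\geq R\}$, then $N_E(H)\leq Ce^{nR}$.
\item If $V+W+E\leq-\kappa\mcg$ on $\{R\leq\rho\leq S\}$, where $\tau(S)=\tau(R)+L$, then $N_E(H)\geq C^{-1}R^{-2n}e^{nR}$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\rho^{-4}=o(\mcg)$, we can choose $R_0\geq\rho_0$ so that
\begin{equation}\label{R0}
4\rho^{-4}+|r|<\tfrac\kappa2\mcg\quad\text{for }\rho\geq R_0.
\end{equation}

\emph{Item 1.} Rounding $R$ up, we may assume that it is an integer. By \eqref{rho0} and \eqref{R0}, the expression \eqref{gs} is nonnegative. So $Q_E(u)<0$ implies
\begin{equation}\label{inner}
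\int_{\rho\leq R}|\nabla u|^2\dv<\Lambda\int_{\rho\leq R}u^2\dv,\qquad\Lambda=\frac{n^2}4+\|V\|_\infty.
\end{equation}
Cut $\{\rho\leq R\}$ into the fixed compact piece $\{\rho\leq\rho_0\}$ and the shells $[k,k+1]\times\p X$, $\rho_0\leq k<R$. Let $M$ be the total number of Neumann eigenvalues of $\Delta_g$ below $\Lambda$ on these pieces. A subspace of $\mcd$ of dimension greater than $M$ contains some $u\neq0$ that is orthogonal to all $M$ eigenfunctions, and such a $u$ violates \eqref{inner}. Thus $N_E(H)\leq M$ by \eqref{minmax}.

On the $k$-th shell, $g$ is comparable to the product metric $d\rho^2+e^{2k}h_0$, uniformly in $k$. The Rayleigh quotients of the two metrics, and hence their Neumann eigenvalues, are then uniformly comparable. The eigenvalues of the product are $\pi^2l^2+e^{-2k}\zeta_j$, with $l,j=0,1,\dots$, and by \eqref{weyl} only $O(e^{nk})$ of them lie below a fixed constant. Summing over $k<R$ gives $M\leq Ce^{nR}$.

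\emph{Item 2.} Let $f(\rho)=\sin\bigl(\pi(\tau(\rho)-\tau(R))/L\bigr)$ on $[R,S]$, and $f=0$ elsewhere. Since $d\tau=d\rho/p$,
\begin{equation}\label{sine}
\int_R^S(f')^2p\,d\rho=\int\Bigl(\frac{df}{d\tau}\Bigr)^2d\tau=\frac{\pi^2}{L^2}\int f^2\,d\tau=\frac\kappa4\int_R^S\mcg f^2p\,d\rho.
\end{equation}
Put $\lambda=R^{-2}e^R$, so that $\lambda^2e^{-2\rho}\leq\rho^{-4}$ for $\rho\geq R$. Let $\psi\neq0$ be a real linear combination of eigenfunctions of $\Delta_{h_0}$ with $\zeta_j\leq\lambda^2$, and take $w=f(\rho)\psi(y)$ and $u=\Phi w\in\mcd$. Then
\[
|\nabla w|^2\leq(f')^2\psi^2+2e^{-2\rho}f^2|d\psi|_{h_0}^2,\qquad
\int_{\p X}|d\psi|_{h_0}^2\,dy\leq\lambda^2\int_{\p X}\psi^2\,dy .
\]
As $\Phi^2\dv=pJ\,d\rho\,dy$ and $\frac23\leq J\leq\frac43$, these bounds and \eqref{sine} give
\[
\int\Phi^2|\nabla w|^2\dv\leq\frac43\iint\Bigl(\frac\kappa4\mcg+2\rho^{-4}\Bigr)w^2p\,d\rho\,dy\leq\int\Bigl(\frac\kappa2\mcg+4\rho^{-4}\Bigr)u^2\dv.
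\]
The function $u$ vanishes on $\{\rho\leq R\}$, so Lemma \ref{identity}, the hypothesis and \eqref{R0} yield
\[
Q_E(u)\leq\int\Bigl(-\frac\kappa2\mcg+4\rho^{-4}+r\Bigr)u^2\dv<0.
\]
By \eqref{weyl}, these functions $u$, together with $0$, form a space of dimension at least $C^{-1}\lambda^n$. Now apply \eqref{minmax}.
\end{proof}

\section{The Asymptotic Behavior of $N_E(H)$ as $E\to0$}\label{asymptotics}

All the radii defined below in terms of $E$ tend to infinity as $E\to0$, so for small $E$ they exceed $R_0$ and lie in the range of the hypotheses on $V$. Since $N_0(H)\geq N_E(H)$, the lower bounds will also show that $N_0(H)=\infty$.

\subsection{The Proof of Theorem \ref{power}}
We use Proposition \ref{main} with $N=0$, so that $\mcg=\rho^{-2}$, $W=\frac14\mcg$ and $\tau=\log\rho$. If $\delta<0$, then $V+W\geq\frac18\mcg$ for large $\rho$, and item 1 with $E=0$ gives $N_0(H)<\infty$.

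Let $0<\delta<2$. For $\rho\geq(c_1/E)^{1/(2-\delta)}$ we have $V+E\geq0$, so item 1 with $\kappa=\frac14$ gives the upper bound in \eqref{twosided}.

For the lower bound, fix $c\in(0,c_2)$ and $\kappa>0$, and put $S=(c/E)^{1/(2-\delta)}$ and $R=e^{-L}S$. On $[R,S]$ we have $E\leq c\rho^{-2+\delta}$, and therefore, for small $E$,
\[
V+W+E\leq\bigl(\tfrac14-(c_2-c)\rho^\delta\bigr)\mcg\leq-\kappa\mcg.
\]
Item 2 gives
\[
\liminf_{E\to0}E^{\frac1{2-\delta}}\log N_E(H)\geq ne^{-L}c^{\frac1{2-\delta}}.
\]
It remains to let $c\to c_2$ and $\kappa\to\infty$, so that $L\to0$. \qed

\subsection{The Proof of Theorem \ref{critical}}
Assumption \eqref{hyp2} says that
\[
(\tfrac14-c_1)\mcg\leq V+W\leq(\tfrac14-c_2)\mcg.
\]
If $c_1<\frac14$, item 1 of Proposition \ref{main}, with $E=0$ and $\kappa=\frac14-c_1$, gives $N_0(H)<\infty$.

Let $c_2>\frac14$, put $\kappa=\frac12(c_2-\frac14)$, and define $T$, $S$ and $R$ by
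\[
c_1\mcg(T)=E,\qquad \kappa\mcg(S)=E,\qquad \tau(R)=\tau(S)-L.
\]
Since $\mcg$ decreases, $V+W+E\geq\frac14\mcg$ for $\rho\geq T$, and $V+W+E\leq-\kappa\mcg$ for $R\leq\rho\leq S$. The two items of Proposition \ref{main} give
\[
(n+o(1))R\leq\log N_E(H)\leq nT+O(1).
\]
Apply $\tau=\log_{(N+1)}$ to these inequalities. As $\tau(bt)=\tau(t)+O(1)$ for fixed $b>0$ and $t\to\infty$, we obtain
\[
\tau(S)-O(1)\leq\log_{(N+2)}N_E(H)\leq\tau(T)+O(1).
\]
Both $p(S)$ and $p(T)$ are constant multiples of $E^{-1/2}$. If $N=0$, then $p(\rho)=\rho$, and \eqref{crit0} follows. If $N\geq1$, then $\log p(\rho)\sim\log\rho$, so $\log S\sim\log T\sim\frac12\log E^{-1}$. Hence $\tau(S)$ and $\tau(T)$ are both $\log_{(N+1)}E^{-1}+O(1)$, and \eqref{critN} follows. \qed

\subsection{Two Further Consequences}
First, Theorem 1.4 of \cite{SW} does not cover the value $c_N=\frac14$. For $N\geq1$, its error term $O(\mcg_N(\log\rho)^{-\varepsilon})$ is $o(\mcg_{N+1})$. Theorem \ref{critical}, with $N+1$ in place of $N$ and $c_1=-c_2=\frac18$, therefore shows that $N_0(H)<\infty$ in this case.

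Second, in the proof of item 2 one may use the Dirichlet eigenfunctions of a fixed small ball $B\subset\p X$, extended by zero, since their eigenvalues also satisfy \eqref{weyl} for large $\lambda$. The upper bounds on $V$ in \eqref{hyp1} and \eqref{hyp2} are then needed only for $y\in B$. In particular, suppose that $V=-(c(y)+o(1))\rho^{-2+\delta}$, where $0<\delta<2$ and $c(y)$ is continuous with positive maximum. Taking small balls around a maximum point shows that the conclusion of Corollary \ref{sharp} holds with $\max c$ in place of $c$.

\end{document}
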